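# Optimal Proximity Graphs: Constant Degree and Logarithmic Greedy Search on Every Euclidean Point Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $d$ and $\varepsilon$, every set of $n$ points in $\mathbb R^d$ carries a graph of constant out-degree on which plain greedy search, from any start vertex, reaches a $(1+\varepsilon)$-approximate nearest neighbor of any query in $O(\log n)$ time. The bound is deterministic, optimal, and independent of the aspect ratio $\Delta$. It uses no Steiner points and no auxiliary data structure. The degree is optimal in $\varepsilon$ up to logarithmic factors, and we obtain the optimal trade-off between degree and number of hops. In contrast, metrics of doubling dimension $\lambda$ can require $\Omega(\varepsilon^{-\lambda}n\log\Delta)$ edges. This settles a question of Lu and Tao.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points with aspect ratio $\Delta$, and let $G$ be a directed graph on $P$. Given a query $q$, *greedy search* repeatedly moves to the out-neighbor closest to $q$, provided that it is strictly closer than the current vertex. Ties are broken arbitrarily.

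Following Lu and Tao [LT], $G$ is a *$(1+\varepsilon)$-proximity graph* if greedy search reaches a $(1+\varepsilon)$-approximate nearest neighbor (ANN) for every query and every start vertex. It has *query time* $Q$ if the search, cut off after $Q$ distance evaluations, is always at such a point. This model abstracts the search used in HNSW, NSG and DiskANN.

In fixed dimension, tree structures answer ANN queries in $O(\log n)$ time with $O(n)$ space [AMNSW]. Whether a graph and the greedy rule alone can do as well is the basic question about this model.

### Previous results

The best previous worst-case bounds in $\mathbb R^d$ are below, as stated in [LT] and [GHSV]. Here $\lambda\ge d$ is the doubling dimension.

| Source | Edges, $O(\cdot)$ | Query time, $O(\cdot)$ | Search |
|---|---|---|---|
| Arya, Mount [AM] | $\varepsilon^{1-d}n\log n$ | $\varepsilon^{1-d}\log^3n$ | specialized walk |
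| Clarkson [C] | $\varepsilon^{(1-d)/2}n\log(\Delta/\varepsilon)$ | $\varepsilon^{(1-d)/2}\log(\Delta/\varepsilon)\log n$ | skip-list layers |
| Indyk, Xu [IX]; [LT] | $\varepsilon^{-\lambda}n\log\Delta$ | $\varepsilon^{-\lambda}\log^2\Delta$ | greedy, any start |
| Lu, Tao [LT] | $\varepsilon^{-\lambda}n$ | $(\varepsilon^{-\lambda}+\varepsilon^{1-d}\log n)\log^2\Delta$ | greedy, any start |
| Har-Peled, Raichel, Robson [HRR] | $\varepsilon^{-d}n$ | $\varepsilon^{-d}\log\Delta$ | greedy variant, fixed start |
| Giliberti et al. [GHSV] | $\varepsilon^{-d}n$ | $\log n+\varepsilon^{-d}\log(1/\varepsilon)$ | external structure picks the start |
| **This paper** | $\varepsilon^{(1-d)/2}\log^3(1/\varepsilon)\,n$ | $\varepsilon^{(1-d)/2}\log^3(1/\varepsilon)\log n$ | **greedy, any start** |

Since $\log\Delta$ can be $\Omega(n)$, the earlier bounds for greedy search are not sublinear in the worst case. The authors of [GHSV] note that the dependence on $\Delta$ was thought to be possibly inevitable, and they avoid it by locating the query with a separate data structure.

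Logarithmic bounds are also known in restricted settings:

- Papillon [AMM] routes greedily on an evenly spaced ring in $O(\log_k n)$ hops with degree $k$.
- Bhamidi et al. [BDSS] obtain logarithmic expected hop counts on layered graphs over random point sets.
- For queries that belong to $P$, Conroy et al. [CDMMS] obtain out-degree two and $O(d\log n)$ steps with an "opportunistic" variant of greedy search.

We treat arbitrary point sets and arbitrary queries.

### New results

Except in Theorem 2, implicit constants depend only on $d$. Logarithms are in base 2 unless indicated.

**Theorem 1.** *Fix $d\ge2$. For every $n$-point set $P\subset\mathbb R^d$, every $\varepsilon\in(0,1/2]$ and every integer $k\ge2$, there is a directed graph on $P$ with maximum out-degree*
$$O\big(k\,\varepsilon^{-(d-1)/2}\log^3(1/\varepsilon)\big)$$
*on which greedy search, for every $q\in\mathbb R^d$ and every start vertex, reaches a $(1+\varepsilon)$-ANN within*
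$$O\big(\log_k n+\log(1/\varepsilon)\big)$$
*hops. The graph can be built deterministically in time $k^{O(1)}\varepsilon^{-O(d)}\,n\log^{O(d)}n$.*

The last row of the table follows by taking $k=2$ if $n>\varepsilon^{-1/2}$, and the complete graph otherwise. The bound also holds for beam search of any width, which expands the same vertices as long as greedy search improves.

For constant $\varepsilon$, the size $O(n)$, the query time $O(\log n)$ and the degree–hop trade-off are all optimal. The factor $\varepsilon^{-(d-1)/2}$ is necessary in both maximum degree and query time (Section 7), although we do not show that it must multiply $\log n$. Exponential dependence on $d$ is unavoidable [DDD+].

Lu and Tao proved that $O(\varepsilon^{-\lambda}n\log\Delta)$ edges suffice in metrics of doubling dimension $\lambda$. They asked whether $O(\varepsilon^{-\lambda}n+n\log\Delta)$ is possible. It is not.

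**Theorem 2.** *Let $\lambda\ge2$ be an integer, let $0<\varepsilon\le1/4$, and let $n\ge 2$ and $H$ be integers with $\log n\le H\le\varepsilon^\lambda n$. There is a metric space of doubling dimension at most $\lambda$ with an $n$-point subset $P$, satisfying $H\le\log\Delta\le2H$, on which every $(1+\varepsilon)$-proximity graph has at least $\frac14(4\varepsilon)^{-\lambda}n\log\Delta$ edges.*

### Idea of the proof of Theorem 1

With constant degree, a vertex can have edges at only a few length scales. The search must therefore keep landing on vertices equipped for the scale it currently needs. But greedy search may reject an intended edge in favor of a slightly better one that leads to an unsuitable vertex.

We assign ranks through a hierarchy that is closed under all edges the search could take. No hop then raises the rank by more than one. Whenever a suitable shortcut is available, every edge that can beat it lowers the rank by at least two. When no shortcut is available, the rest of the walk is confined to an annulus with few points of the current rank. Hence each rank is visited only a few times on average.

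We use several classical ideas: directional edges with a sampled hierarchy [AM], convex approximation to reduce the degree [C], centroid cubes [AMNSW], heavy paths, and the one-third shifting trick.

## 2. Tools

Write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for the $\ell_\infty$ norm, and $\#X$ for cardinality. In Sections 2–6, balls $B(x,r)$ are closed, and balls, diameters and unqualified distances refer to $\ell_\infty$. A *scale* is an integer power of two. Set

- $m$ = the least power of two that is at least $400d/\varepsilon$;
- $m_0$ = the least power of two that is at least $4\sqrt d$;
- $\Lambda=m^4$, $\ \Gamma=\Lambda^2$, and $b=\lceil k^{1/3}\rceil\ge2$.

### 2.1 Cubes and annuli

For $\theta\in\{0,1/3\}^d$, the cubes $2^l([0,1)^d+z+(-1)^l\theta)$, with $l\in\mathbb Z$ and $z\in\mathbb Z^d$, form a *system*. Within a system, each cube has $2^d$ children, and any two cubes are nested or disjoint. Unless stated otherwise, cubes belong to the standard system $\theta=0$.

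A set of diameter less than $s/3$, where $s$ is a scale, lies in a cube of side $s$ of some system. This is because, in each coordinate, the two grids are $s/3$ apart.

For each system, fix a depth-first order of $P$, so that the points in each cube form an interval.

For $r>0$ let $A(o,r,R)=\{x:r\le|x-o|\le R\}$. If $A=A(o,r,R)$, write $A^-=A(o,2r,R/2)$.

**Lemma 1.** *For each system and each annulus $A$, there is a union $W$ of $O(1)$ intervals of the order such that $P\cap A^-\subseteq W\subseteq A$.*

*Proof.* Take the points in the $O(1)$ cubes with side in $(R/4,R/2]$ that meet $B(o,R/2)$. Remove the points in the $O(1)$ cubes with side in $(r/2,r]$ that meet $B(o,r)$. ∎

**Lemma 2.** *Let $X$ be finite. At most $m^{O(d)}\#X$ cubes $Q$ have the following property: if $s$ is the side of $Q$, then two points of $X$ lie within distance $2\Gamma s$ of $Q$ and are at least $s/(2\Gamma)$ apart.*

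*Proof.* A well-separated pair decomposition [CK] gives $O(\#X)$ pairs $(x',y')$ such that, for all distinct $x,y\in X$, some pair has $|x-x'|,|y-y'|\le|x-y|/4$. For a cube as in the statement, that pair satisfies $s/(4\Gamma)\le|x'-y'|\le8\Gamma s$, and $x'$ is within $4\Gamma s$ of $Q$. So each pair accounts for $O(\Gamma^d\log\Gamma)$ cubes. ∎

### 2.2 Representatives and portals

A cube is *occupied* if it meets $P$. Give each occupied cube a fixed *heavy child*, one containing the most points of $P$. Following heavy children eventually isolates one point, the *heavy leaf* of the cube.

For an occupied cube $Q$, call a cube $Q'\subseteq Q$ *big* if $\#(P\cap Q')\ge\#(P\cap Q)/b$. Let $\mathrm{Rep}(Q)$ be the set of heavy leaves of the big cubes.

**Lemma 3.** *We have $1\le\#\mathrm{Rep}(Q)\le b$. Moreover, for every cube $Q'\subseteq Q$:*

*(a) if $x\in\mathrm{Rep}(Q)\cap Q'$, then $x\in\mathrm{Rep}(Q')$;*

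*(b) if $\mathrm{Rep}(Q)\cap Q'=\emptyset$, then $\#(P\cap Q')<\#(P\cap Q)/b$.*

*Proof.* The size bound is clear if $\#(P\cap Q)\le b$. Otherwise, following heavy children from a big cube leads to a minimal big cube with the same heavy leaf. Minimal big cubes are disjoint, so there are at most $b$ of them.

For (a), let $x$ be the heavy leaf of a big cube $Q''$. If $Q''\subseteq Q'$, then $Q''$ is also big for $Q'$. Otherwise $Q'\subset Q''$, and $x$ is the heavy leaf of $Q'$. Part (b) is immediate. ∎

For $p\in P$, let $Q_s(p)$ be the cube of side $s$ containing $p$. Also let $Q_0(p)=\{p\}$ and $\mathrm{Rep}(\{p\})=\{p\}$. Occupied cubes and these singletons are called *cells*.

Let $Q=Q_s(p)$ be a cell and let $z\in\mathbb Z^d$ satisfy $2\le|z|\le2m$. Let $\rho\ge s$ be the least scale for which $Q_\rho(p)+\rho z$ is occupied, and put
$$\Pi(Q,z)=\mathrm{Rep}\big(Q_\rho(p)+\rho z\big).$$
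If there is no such scale, the set is empty. The definition is valid for $s=0$ because $P$ is finite. We say that the points of $\Pi(Q,z)$ have *reach* $\rho$.

The *portals* of $Q$ are the points of
$$\Pi(Q)=\mathrm{Rep}(Q)\cup\bigcup_z\Pi(Q,z),$$
where the points of $\mathrm{Rep}(Q)$ have reach $s$. There are $O(bm^d)$ portals. If $x$ occurs in $\Pi(Q_s(p))$ with reach $\rho$, the definition and Lemma 3(a) give:

- **(P1)** $|x-p|\le3m\rho$. If $x$ arises from the offset $z$, then $|x-p-\rho z|<\rho$.
- **(P2)** $x\in\Pi(Q_\sigma(p))$ for every scale $\sigma\in[s,\rho]$.
- **(P3)** $x\in\mathrm{Rep}(Q_\sigma(x))$ for every scale $\sigma\le\rho$.

### 2.3 Pruning a neighbor set

We use the kernel theorem [AHV, Ch]. For $0<\delta<1$, every finite set in $\mathbb R^d$ has a subset of size $O(\delta^{-(d-1)/2})$, computable in polynomial time, whose width in each direction is at least $1-\delta$ times that of the set. Consequently, if a linear function is positive on the set, its maximum on this *$\delta$-kernel* is at least $1-\delta$ times its maximum on the set.

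**Lemma 4.** *Let $N\subset\mathbb R^d\setminus\{0\}$ be finite and let $0<\eta<1$. There is $N'\subseteq N$ of size $O(\eta^{-(d-1)/2}\log(2/\eta))$ with the following property. Suppose that $x\in N$, $q\ne0$, and $\|x-\mu q\|^2\le(1-\eta)\|\mu q\|^2$ for some $\mu\in(0,1]$. Then some $x'\in N'$ satisfies*
$$\frac{\|q\|-\|x'-q\|}{\|x'\|}\ \ge\ \frac1{16}\cdot\frac{\|q\|-\|x-q\|}{\|x\|}.$$

*Proof.* Write $\cos(x,y)=\langle x,y\rangle/(\|x\|\|y\|)$. For each scale $a\in(\sqrt\eta/2,1]$, take a Euclidean $(a/4)$-net of the unit sphere of size $O(a^{1-d})$. For each net point $e$, let
$$N_{a,e}=\{x\in N:\cos(x,e)\ge3a/4\}.$$
Apply the inversion $x\mapsto x/\|x\|^2$ to $N_{a,e}$, take a $\delta$-kernel with $\delta=\eta/(64a^2)<1/16$, and put its preimage in $N'$. Each value of $a$ contributes $O(\eta^{-(d-1)/2})$ points in total.

Given $x$ and $q$, put $c=\cos(x,q)$ and $E=2\langle x,q\rangle/\|x\|^2-1$. The hypothesis says that
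$$2\mu\langle x,q\rangle\ge\|x\|^2+\eta\|\mu q\|^2 .$$
Hence $c\ge\sqrt\eta$ and $\|x\|\le2c\|\mu q\|$, and therefore $E\ge\eta/(4c^2)$. Choose $a$ with $a\le c<2a$, so that $E\ge4\delta$. Choose $e$ within $a/4$ of $q/\|q\|$.

Then $x\in N_{a,e}$, and every $x'\in N_{a,e}$ has $\cos(x',q)\ge a/2\ge c/4>0$. The kernel therefore supplies $x'\in N'\cap N_{a,e}$ with
$$E':=2\langle x',q\rangle/\|x'\|^2-1\ge(1-\delta)(1+E)-1\ge E/2 .$$

Let $\gamma(x)=\|q\|^2-\|x-q\|^2$. We have $\gamma(x)/\|x\|=2\|q\|\,cE/(1+E)$, and similarly for $x'$. So $\gamma(x')/\|x'\|\ge\gamma(x)/(8\|x\|)$. Finally, whenever $\gamma(w)\ge0$,
$$\frac{\gamma(w)}{2\|q\|}\le\|q\|-\|w-q\|\le\frac{\gamma(w)}{\|q\|}.$$
Applying this to $x$ and $x'$ proves the lemma. ∎

## 3. A closed hierarchy that stays locally sparse

Let $S\subseteq P$. An occupied cube of side $s$ is *$S$-active* if two points of $S$, its *witnesses*, lie within distance $\Gamma s$ of it and are at least $s/\Gamma$ apart. A singleton $\{p\}$ is $S$-active if $p\in S$, and its witness is $p$.

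Number $P$ from $1$ to $n$ in the standard order. Let $h$ be the least integer with $(mb)^h>n$. For $0\le j\le h$, let $Z_j$ consist of the points whose number is divisible by $(mb)^{h-j}$. Let $Z_j=P$ for $j>h$. Define $S_j=\emptyset$ for $j\le0$, and for $j\ge0$ define
$$S_{j+1}=Z_{j+1}\ \cup\bigcup_{Q\text{ is }S_j\text{-active}}\Pi(Q).\tag{1}$$
Since $p\in\Pi(\{p\})$, these sets increase, and $S_h=P$. The *rank* of $p$ is the least $i$ with $p\in S_i$. It lies in $\{1,\dots,h\}$.

**Lemma 5 (local sparsity).** *There is an integer $K_0$ with $mb\le K_0\le b\,m^{O(d)}$ such that, for every $j$ and every annulus $A$,*
$$\#(S_{j+1}\cap A^-)\le K_0\big(1+\#(S_j\cap A)\big).$$

*Proof.* Assume $j\ge0$, and let $A=A(o,r,R)$. Every interval $I$ of the standard order satisfies $\#(Z_{j+1}\cap I)\le mb\,(1+\#(Z_j\cap I))$. Since $Z_j\subseteq S_j$, Lemma 1 bounds the contribution of $Z_{j+1}$.

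Now let $x\in A^-$ be a portal, of reach $\rho$, of an $S_j$-active cell $Q=Q_s(p)$. Each witness $w$ satisfies $|w-p|\le2\Gamma s$ and, by (P1), $|w-x|\le3\Gamma\rho$.

*Case 1: $\rho\ge R/(6\Gamma)$.* Let $\sigma$ be the least scale that is at least $R/(6\Gamma)$. By (P3), $x$ is a representative of one of the $m^{O(d)}$ cubes of side $\sigma$ that meet $B(o,R)$.

In the remaining cases $\rho<R/(6\Gamma)$, so the witnesses lie in $B(o,R)$.

*Case 2: the witnesses lie in $A$, or $s\ge4\Gamma r$.* There are at most $\#(S_j\cap A)$ such singletons. If $Q$ is a cube, move each witness that is not in $A$ to $o$. This moves it by less than $s/(4\Gamma)$. So $Q$ is counted by Lemma 2 with $X=(S_j\cap A)\cup\{o\}$.

*Case 3: a witness $w$ has $|w-o|<r$, and $s<4\Gamma r$.* Then $|p-o|\le9\Gamma^2r$ and $r\le|w-x|\le3\Gamma\rho$. Let $\sigma$ be the least scale that is at least $\max(s,r/(3\Gamma))$. Then $s\le\sigma\le\rho$, so $x\in\Pi(Q_\sigma(p))$ by (P2). This cube has side in $[r/(3\Gamma),4\Gamma r]$ and meets $B(o,9\Gamma^2r)$. There are $m^{O(d)}$ such cubes.

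In all cases, $x$ is a portal of one of $m^{O(d)}(1+\#(S_j\cap A))$ cells. Each of them has $O(bm^d)$ portals. ∎

Put $K=3K_0^3$. Three applications of Lemma 5 give
$$S_{i-3}\cap A(o,r,R)=\emptyset\quad\Longrightarrow\quad\#\big(S_i\cap A(o,8r,R/8)\big)\le K.\tag{2}$$

## 4. The graph

Let $p$ have rank $i$. We describe its out-edges in four steps.

**Two distinguished scales.** Let $v(p)$ be the least scale $v$ with $S_{i-3}\cap B(p,\Lambda v)\ne\emptyset$, and let $y(p)$ be a point of this set. Let $u(p)$ be the least scale $u$ with
$$\operatorname{diam}\big(S_{i-3}\cap B(p,\Lambda u)\big)\ge u/\Lambda .$$
A scale that does not exist is taken to be $\infty$, and $y(p)$ is omitted if $S_{i-3}=\emptyset$. Note that $v(p)\le u(p)$ and $\Lambda v(p)/2<|p-y(p)|\le\Lambda v(p)$.

**Lemma 6.** *Let $s<u(p)$ be a scale, and suppose that $X=S_{i-3}\cap B(p,\Lambda s)$ is nonempty. Then $v(p)\le s$, $y(p)\in X$, and $\operatorname{diam}X<2v(p)/\Lambda$.*

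*Proof.* Write $v=v(p)$ and $y=y(p)$. The first two claims are immediate. For $x\in X$, let $\sigma\in[v,s]$ be the least scale with $x\in B(p,\Lambda\sigma)$. Since $\sigma<u(p)$, we have $|x-y|<\sigma/\Lambda$. If $\sigma\ge4v$, then $|x-y|\ge\Lambda\sigma/2-\Lambda v\ge\Lambda\sigma/4$, a contradiction. So $X\subseteq B(p,\Lambda\min(s,2v))$. The diameter bound follows because $\min(s,2v)<u(p)$. ∎

**Landmarks.** In any system, a set $X$ of at least two points has a *separator*: a cube $Q_X$ with
$$\#X/2^{d+1}\le\#(X\cap Q_X)\le\#X/2 .$$
To find one, start with a large cube containing at least $\#X/2^d$ points. Pass to a most populous child while the count exceeds $\#X/2$. Splitting $X$ recursively into $X\cap Q_X$ and $X\setminus Q_X$ gives a binary *separator tree* of depth $O(\log\#X)$, whose nodes are subsets of $X$.

For each system, cut $S_i$, in that system's order, into *chunks* of $K$ consecutive points. The last chunk may be shorter. Build a separator tree for each chunk.

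The point $y(p)$ is a *landmark* of $p$. In addition, for each system, consider the tree of the chunk of $S_i$ containing $p$. Take every internal node $X$ that equals, or is a descendant at most $\log b$ levels below, a node containing $p$. Make one point of $X\cap Q_X$ farthest from $p$ a landmark, unless it is $p$ itself. There are $O(b\log K)$ landmarks, all in $S_i\setminus\{p\}$.

**Thresholds.** The *thresholds* of $p$ are:

- the number $0$;
- $u(p)$, if it is finite;
- every scale $s\le\Lambda u(p)$ such that $|p-x|/\Lambda\le s\le\Lambda|p-x|$ for some landmark $x$.

In particular, $v(p)$ is a threshold when it is finite.

**Edges.** Add an edge from $p$ to $y(p)$. For each threshold $s$, add edges from $p$ to:

1. all points of $\Pi(Q_s(p),z)$ with $m_0\le|z|\le2m_0$;
2. the subset given by Lemma 4, with origin $p$ and $\eta=\varepsilon/4$, of $\bigcup_{m\le|z|\le2m}\Pi(Q_s(p),z)$.

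There are $O(b\log K\log m)=O(b^2\log^2m)$ thresholds. Each contributes $O(b+\varepsilon^{-(d-1)/2}\log m)$ edges. Since $b^3=O(k)$, the degree bound of Theorem 1 holds.

## 5. Analysis of greedy search

Fix a query $q$ and a nearest neighbor $t\in P$. Put
$$f(x)=\|x-q\|/\sqrt d,\qquad g(x)=f(x)-f(t).$$
Then $|f(x)-f(x')|\le|x-x'|$. Call $p\in P$ *bad* if it is not a $(1+\varepsilon)$-ANN. A bad point has $g(p)>\varepsilon f(p)/2$.

For bad $p$, let $s_p$ be the scale with $ms_p\le|p-t|<2ms_p$. Let $\beta=4\sqrt d/\varepsilon$, so that $\beta\le m/(100\sqrt d)$. If $f(x)\le f(p)$, then
$$|x-p|\le2\sqrt d\,f(p)\le\beta g(p)\le\beta|p-t|\le m^2s_p/50.\tag{3}$$
Taking $x=t$ gives $ms_p\le\beta g(p)$. Applying this to $p$ and to $x$, and using (3), we obtain
$$g(p)\ge100\sqrt d\,s_p,\qquad\text{and}\qquad s_x\le ms_p\ \text{ for every bad }x\text{ with }f(x)\le f(p).\tag{4}$$

### 5.1 One hop

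**Lemma 7 (progress).** *Let $p$ be bad, and let $s\le s_p$ be a threshold of $p$. Then greedy search moves from $p$, and the hop decreases $f$ by at least*
$$\frac{g(p)}{100\sqrt d}\cdot\frac{s}{s_p}\ \ge\ s .$$

*Proof.* Use coordinates with origin $p$, and write $g=g(p)$. Let $z\in\mathbb Z^d$ satisfy $t\in Q_{s_p}(p)+s_pz$. Then $|t-s_pz|<s_p$, so $m\le|z|\le2m$. Hence $\Pi(Q_s(p),z)$ contains a point $x$ with positive reach $\rho\in[s,s_p]$.

Put $\mu=\rho/s_p$. By (P1), $|x-\mu t|<2\rho$. By (4),
$$\|x-\mu q\|\le\mu\sqrt d\,(f(t)+2s_p)\le\mu\sqrt d\,(f(p)-g/2)\le(1-\varepsilon/4)\|\mu q\| .$$
So Lemma 4 applies to $x$. Moreover, $\|x-q\|\le\|x-\mu q\|+(1-\mu)\|q\|$ gives $f(p)-f(x)\ge\mu g/2$, while $\|x\|\le3\sqrt d\,m\rho$. Lemma 4 yields an out-neighbor $x'$ with
$$f(p)-f(x')\ge\frac{g\,\|x'\|}{96\sqrt d\,m s_p}>0 .$$
By (P1), $\|x'\|\ge(m-1)s\ge0.96\,ms$. The final inequality of the lemma is (4). ∎

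Since $0$ is always a threshold, the search never stops at a bad vertex. Let $p_0,\dots,p_T$ be the walk up to its first vertex that is not bad. We must bound $T$.

**Lemma 8 (ranks).** *Let $p$ have rank $i$.*

*(a) Every out-neighbor of $p$ has rank at most $i+1$.*

*(b) If $p$ is bad and $u(p)\le s_p$, then greedy search moves to a vertex of rank at most $i-2$.*

*Proof.* Write $u=u(p)$. If $u$ is finite, the two points that define it show that
$$Q_\sigma(p)\text{ is }S_{i-3}\text{-active for every scale }\sigma\in[u/\Lambda,\Lambda u].\tag{5}$$

(a) For every threshold $s$, the cell $Q_s(p)$ is $S_i$-active. This holds by definition for $s=0$ and by (5) for $s=u$. For the other thresholds, $p$ and a landmark are witnesses. Now apply (1), and recall that $y(p)\in S_{i-3}$.

(b) By Lemma 7, the next vertex $x$ satisfies $|x-p|\ge f(p)-f(x)\ge u$. If $x=y(p)$ we are done. Otherwise $x\in\Pi(Q_s(p))$ for some threshold $s\le\Lambda u$. By (P1), its reach is at least $u/(3m)\ge u/\Lambda$. By (P2), $x\in\Pi(Q_\sigma(p))$ for $\sigma=\max(s,u/\Lambda)$. By (5) and (1), $x\in S_{i-2}$. ∎

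### 5.2 Checkpoints

Call $p_\tau$, for $\tau\le T-2$, a *checkpoint* if neither $p_{\tau+1}$ nor $p_{\tau+2}$ has smaller rank than $p_\tau$. If there are $J$ checkpoints, then
$$T\le3J+2h+1.\tag{6}$$
To see this, scan the walk from the start while the index is at most $T-2$. At a checkpoint, advance one step, which raises the rank by at most one. At any other vertex, advance one or two steps to a vertex of smaller rank. There are at most $h+J$ advances of the second kind, which gives (6).

**Lemma 9 (confinement).** *Let $p_\tau$ be a checkpoint of rank $i$. There is an annulus $A(o,r,R)$ disjoint from $S_{i-3}$ such that $p_{\tau+2},\dots,p_T$ all lie in $A(o,16r,R/16)$.*

*Proof.* Write $p=p_\tau$, $p'=p_{\tau+1}$ and $s'=s_{p'}$. Both points are bad, and $p'$ has rank $i'\in\{i,i+1\}$. Since $p$ is a checkpoint, Lemma 8(b) gives $u(p)>s_p$ and $u(p')>s'$. By (3), all later vertices lie in $B(p',m^2s'/50)$.

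If $S_{i-3}$ misses $B(p',m^2s')$, take $o=p'$, $R=m^2s'$, and $r$ sufficiently small.

Otherwise fix $x\in S_{i-3}\cap B(p',m^2s')$, and let $X'=S_{i'-3}\cap B(p',\Lambda s')$. Then $x\in X'$. Lemma 6 at $p'$ gives $v(p')\le s'$ and
$$\operatorname{diam}X'<r:=2v(p')/\Lambda .$$
By (3) and (4), $|x-p|\le m^3s_p+m^2s_p/50\le\Lambda s_p$. So Lemma 6 at $p$ shows that $y=y(p)$ exists and that
$$\ell:=|x-y|<2v(p)/\Lambda .$$

*We claim that $y\in X'$.* Suppose not. Then $|y-p'|>\Lambda s'$, so $\ell>\Lambda s'-m^2s'\ge|x-p'|$. Thus $x$ and $y$ are both within $2\ell$ of $p'$. For the scale $\sigma\in(\ell/2,\ell]$, they witness that $Q_\sigma(p')$ is $S_{i-3}$-active. On the other hand,
$$|p'-p|\ge|y-p|-2\ell>\Lambda v(p)/2-2\ell>\Lambda^2\ell/4-2\ell\ge3m\ell .$$
Since $p'$ has rank at least $i$, it differs from $y$, so it is a portal of a cell containing $p$. By (P1), its reach is at least $\ell\ge\sigma$. By (P3) and (1), $p'\in\mathrm{Rep}(Q_\sigma(p'))\subseteq S_{i-2}$. This contradicts $i'\ge i$ and proves the claim.

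Now take $o=x$ and $R=32m^2s'$. Since $B(x,R)\subseteq B(p',\Lambda s')$ and $\operatorname{diam}X'<r$, the annulus $A(x,r,R)$ misses $S_{i-3}$. All later vertices are within $2m^2s'=R/16$ of $x$.

It remains to exclude points $w$ with $|w-x|<16r$. By the claim, such a point has $|w-y|<17r<v(p')$. As $y$ is an out-neighbor of $p$, we have $f(y)\ge f(p')$. Lemma 7 at $p'$, with threshold $v(p')$, now gives
$$f(w)>f(y)-v(p')\ge f(p')-v(p')\ge f(p_{\tau+2}).$$
So $w$ is not among $p_{\tau+2},\dots,p_T$. ∎

Apply Lemma 9 and (2) to the first checkpoint of each rank. There are at most $K+2$ checkpoints per rank, so (6) gives $T=O(Kh)$. **This already proves $T=O(\log n)$ for constant $\varepsilon$ and $k$.** The next subsection obtains the stated dependence on these parameters.

### 5.3 The sharp count

For bad $p$, put $c_p=s_pm/m_0$, so that $m_0c_p\le|p-t|<2m_0c_p$. Call $p$ *direct* if both $s_p$ and $c_p$ are thresholds of $p$.

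**Lemma 10.** *The walk has $O(\log_bn+\log(1/\varepsilon))$ direct vertices.*

*Proof.* A direct vertex with $f(p)\le2f(t)$ has $\varepsilon f(t)<g(p)\le f(t)$. By Lemma 7, its hop multiplies $g$ by at most $1-1/(100\sqrt d)$. So there are $O(\log(1/\varepsilon))$ such vertices.

Now let $p$ precede $p'$, where both are direct and have $f>2f(t)$. We have $Q_{c_p}(t)=Q_{c_p}(p)+c_pz$ with $m_0\le|z|\le2m_0$. Hence every $x\in\mathrm{Rep}(Q_{c_p}(t))$ is an out-neighbor of $p$, and $g(p')\le g(x)\le|x-t|$. It follows that
$$m_0c_{p'}\le|p'-t|\le2\sqrt d\,f(p')\le4\sqrt d\,g(p')\le m_0|x-t| .$$
Thus $c_{p'}\le|x-t|<c_p$. So $Q_{c_{p'}}(t)$ is a subcube of $Q_{c_p}(t)$ that contains none of its representatives. By Lemma 3(b), the number of points drops by a factor greater than $b$. There are therefore at most $1+\log_bn$ such vertices. ∎

**Lemma 11.** *Let $p$ be a checkpoint that is not direct. If $p$ has a landmark at distance $\sigma\le m^2s_p$, then the hop from $p$ decreases $f$ by more than $\sigma$.*

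*Proof.* By Lemma 8(b), $u(p)>s_p$. If $\sigma>s_p/2$, then $s_p$ and $c_p$ both lie in $[\sigma/\Lambda,\Lambda\sigma]$ and are at most $\Lambda u(p)$. This would make $p$ direct. So $\sigma\le s_p/2$. The scale in $(\sigma,2\sigma]$ is then a threshold and is at most $s_p$. Apply Lemma 7. ∎

**Lemma 12.** *For each $i$, there are $O(\log_bK)$ checkpoints of rank $i$ that are not direct.*

*Proof.* Assign to each such checkpoint $p$ a system in which some cube $C(p)$ of side $m^2s_p$ contains $B(p,m^2s_p/50)$. By (3), $C(p)$ contains $p$ and all later vertices.

Apply Lemma 9 to the first checkpoint $p_\tau$ of rank $i$. Then apply (2), and apply Lemma 1 to $A(o,8r,R/8)$. In each system, the vertices from time $\tau+2$ onward lie in $O(1)$ intervals, each containing at most $K$ points of $S_i$. So the checkpoints of rank $i$ lie in $O(1)$ chunks of $S_i$ in each system.

It therefore suffices to bound the number of non-direct checkpoints $w_1,\dots,w_N$ of rank $i$ that are assigned to one system and lie in one of its chunks. List them in the order visited. Let $X_l$ be the lowest node of the chunk's separator tree that contains $w_l,\dots,w_N$.

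Fix $l\le N-2$ and put $X=X_{l+1}$. This node is internal, and it equals or descends from $X_l$. Its separator $Q_X$ contains some but not all of $w_{l+1},\dots,w_N$. All of these points lie in $C(w_l)$, and cubes of one system are nested or disjoint. Hence $Q_X\subset C(w_l)$, and
$$0<\sigma:=\max_{x\in X\cap Q_X}|x-w_l|\le m^2s_{w_l}.$$

Suppose that $X$ is at most $\log b$ levels below $X_l$. Then $w_l$ has a landmark at distance $\sigma$. By Lemma 11, every later vertex has $f<f(w_l)-\sigma$. But every point of $X\cap Q_X$ has $f\ge f(w_l)-\sigma$, and one of them is visited later. This is a contradiction.

So $X_{l+1}$ is more than $\log b$ levels below $X_l$ for every $l\le N-2$. The tree has depth $O(\log K)$, which gives $N=O(\log_bK)$. ∎

Since $h\le1+\log n/\log(mb)$ and $\log K=O(\log(mb))$, Lemmas 10 and 12 give
$$J=O\big(h\log_bK+\log_bn+\log(1/\varepsilon)\big)=O\big(\log_kn+\log(1/\varepsilon)\big).$$
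Together with (6), this proves the hop bound of Theorem 1.

## 6. Construction time

We use the standard real-RAM model for compressed quadtrees [H]. In this section, $\tilde O$ hides factors $k^{O(1)}\varepsilon^{-O(d)}\log^{O(d)}n$.

*Active cubes.* For any $S\subseteq P$, the proof of Lemma 2 lists $\tilde O(n)$ candidate cubes in $\tilde O(n)$ time. Testing a candidate takes one emptiness query on $P$ and one query for the bounding box of the points of $S$ inside a box. Range trees answer both in $\tilde O(1)$ time.

*Portals.* If a cube $Q$ of side $s$ and its translate $Q+sz$ are both occupied, where $2\le|z|\le2m$, then both are $P$-active. Insert all $P$-active cubes into a compressed quadtree of $P$, and compute the sets $\mathrm{Rep}$ bottom-up. For each $z$, one top-down pass finds, for every node, its lowest ancestor (possibly itself) with an occupied translate. This gives all the required sets $\Pi(Q,z)$. Each of the $h=O(\log n)$ rounds of (1) then takes $\tilde O(n)$ time.

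*Edges.* Let $p$ have rank $i$. An $\ell_\infty$ nearest neighbor of $p$ in $S_{i-3}$ gives $v=v(p)$ and $y(p)$. By the proof of Lemma 6, $u(p)$ is $v$, or $2v$, or the least scale $s$ for which $B(p,\Lambda s)$ contains a point of $S_{i-3}$ outside $B(p,2\Lambda v)$. Every $\ell_\infty$ distance is a coordinate difference. So these values can be found in $\tilde O(1)$ time by binary search over sorted coordinates, using range counting. Each separator tree and each application of Lemma 4 takes time polynomial in $K$.

The total time is $\tilde O(n)$. This completes the proof of Theorem 1. ∎

## 7. Lower bounds

### 7.1 Optimality of Theorem 1

These bounds are elementary, and we include them for completeness.

A query $q\in P$ must be answered by $q$ itself, so all $n$ vertices must be reachable from the start. With out-degree at most $D\ge2$, this forces at least $\log_Dn-1$ hops.

A hop from a vertex of out-degree $D$ costs $D$ distance evaluations. Since $1+D\,2^{Q-D}\le2^Q$ for $1\le D\le Q$, induction shows that at most $2^Q$ vertices are reachable with budget $Q$. So the query time is at least $\log n$ on every point set.

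For the dependence on $\varepsilon$, let $P$ consist of the origin and $\Omega(\varepsilon^{-(d-1)/2})$ unit vectors at pairwise Euclidean distance at least $2\sqrt\varepsilon$. For one such vector $x$, take $q=(\frac12+\varepsilon)x$. The origin is not a $(1+\varepsilon)$-ANN. Every other unit vector $x'\in P$ satisfies
$$\|x'-q\|^2-\|q\|^2\ge1-(1+2\varepsilon)(1-2\varepsilon)>0 .$$
So the origin needs an edge to every $x$. The maximum out-degree and the query time are therefore both $\Omega(\varepsilon^{-(d-1)/2})$.

### 7.2 Proof of Theorem 2

We combine the two mechanisms that [LT] uses separately: many distance scales, and many almost tied candidates at one scale.

Put $B=2^\lambda$, $a=\lfloor\log(1/\varepsilon)\rfloor-1\ge1$ and $\eta=2^{-a-1}$. Then $\varepsilon\le\eta\le1/4$ and $(4\varepsilon)^{-\lambda}\le B^a\le\varepsilon^{-\lambda}/4$.

Let $U_j$ be the set of strings of length $j$ over $B$ letters. Distinct strings whose longest common prefix has length $l$ are at distance $2^{-l}$. Our space consists of the following *blocks*:

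- At level $0$, a subset $C\subseteq U_H$ of size $n-HB^a\ge n/2$. It exists because $B^H\ge n$.
- At each level $l=1,\dots,H$, two copies $X_l$ and $Y_l$ of $U_a$, with distances multiplied by $2^{l-2}$. Each has diameter $2^{l-2}$ and minimum distance $\eta2^l$.

Points in different blocks, of levels $l$ and $l'$, are at distance $2^{\max(l,l')}$, with one exception. The two copies of the same string in $X_l$ and $Y_l$ are *partners*, and their distance is $(1-\eta)2^l$. Denote the distance by $D$. The data set is $P=C\cup X_1\cup\dots\cup X_H$.

*$D$ is a metric.* Without the exception it is an ultrametric. A triangle contains at most one pair of partners $x,y$, say of level $l$. It suffices to check that its third point $z$ satisfies $|D(x,z)-D(y,z)|\le(1-\eta)2^l$. If $z\notin X_l\cup Y_l$, the two distances are equal. Otherwise one is $2^l$ and the other lies in $[\eta2^l,2^{l-2}]$.

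*The doubling dimension is at most $\lambda$.* Consider a ball of radius $r$ centered at a point of level $l$. We split it into at most $B$ sets of diameter at most $r/2$.

If $r\ge\max(2,2^l)$, the ball consists of all blocks of level at most $L=\min(H,\lfloor\log r\rfloor)$. Split it into $X_L$, $Y_L$ and the union of the lower levels.

Otherwise the ball lies in the center's block, except possibly for the center's partner. If it contains the partner, then $r\ge\frac34\cdot2^l$, and we split it into the block and the partner. If it does not, it consists of the strings in the block with a given prefix, and we split it by the next letter.

*The aspect ratio.* The diameter of $P$ is $2^H$. Since $B^a\le n\le2^H$, we have $a\le H$, so the minimum distance lies in $[2^{-H},1]$. Thus $H\le\log\Delta\le2H$.

*Forced edges.* Let $p\in C$ and $x\in X_l$, and take the partner $q$ of $x$ as the query. Then $D(p,q)=2^l>(1+\varepsilon)D(x,q)$, so greedy search must move from $p$. Every data point other than $x$ is at distance at least $2^l$ from $q$. So the edge $(p,x)$ must be present. The number of edges is at least
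$$\frac n2\,HB^a\ \ge\ \frac14(4\varepsilon)^{-\lambda}\,n\log\Delta .\qquad∎$$
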